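\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\large\bf On cosmologically induced hierarchies as attractors\\ in string theory}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\begin{abstract}
We show that orientifolds with a positive dilaton tadpole localised at the ends of an interval generate a large Planck mass, with frozen gauge couplings, from an open set of initial conditions. In an open universe three dimensions grow like the proper time $\tau$, the interval grows like $\tau^{1/3}$ and five dimensions shrink like $\tau^{-1/3}$. The Planck mass obeys $M_P^2\simeq\frac38V\tau^2$, where $V$ is the total tension of the wrapped sources, and the gauge couplings converge to constants. A flat universe has a second attractor, sustained by Kaluza-Klein waves. The proof applies to the nonlinear classical equations, with the full dependence on time and on the position in the interval. The solution on which this mechanism was based so far is unstable and lies at the edge of the new basin of attraction.
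\end{abstract}
\end{titlepage}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Dirac suggested that gravity is weak because the universe is old \cite{dirac}. Dudas, Mourad and Timirgaziu realised this idea in string theory \cite{dmt2}, using an exact solution \cite{dmt1} of orientifolds with broken supersymmetry. In that solution one boundary of spacetime recedes from the other at constant speed. The Planck mass grows without bound in string units, while the gauge couplings stay fixed.

This realisation has three limitations. It rests on a special solution, which we shall find to be unstable. The three observed dimensions and the five toroidal ones share the same ten-dimensional scale factor, so the ratio of their sizes never changes, and in the string frame they all contract. Finally, the transverse dimension stays comparable to the Hubble length, which leaves no parametric range of distances with four-dimensional gravity.

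Here we remove these limitations without changing the action. We consider all solutions which depend on time and on the transverse coordinate, with flat or negatively curved three-space. We prove that they reach a universal regime provided that, initially, light crosses the interval fast enough compared with the expansion time. The data need not be close to this regime, and most of the energy may be in Kaluza-Klein waves. For negative curvature the three observed dimensions expand in the string frame and outgrow all the others. The constancy of the gauge couplings is a result of the evolution. The model is still a toy model of a primordial era, and like \cite{dmt2} we do not explain how this era ends.

Several ingredients are known from other settings. Homogeneous open universes with a steep exponential potential have a stable scaling solution \cite{halliwell}, whose string realisations were studied in \cite{open}. Homogeneous cosmologies with tadpoles and curvatures were recently surveyed in \cite{ms}. Our open attractor reduces to such a fixed point in four dimensions. What we add is that it governs the inhomogeneous problem, with localised sources and the whole Kaluza-Klein tower of the interval. Our flat attractor is an analogue of the regime found by LeFloch and Smulevici for $T^2$-symmetric vacuum spacetimes without boundaries \cite{ls} (see also \cite{bil}). We borrow from them the use of an areal time and the strategy of reducing to ordinary differential equations. Scaling regimes with a populated tower also appear, in an averaged description, in \cite{stasis}. For the different idea of growing an extra dimension by inflation, see \cite{aa}.

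In Section 2 we reduce the problem to two dimensions, derive the attractors and give string examples. Section 3 extracts the scales and couplings. In Section 4 we perturb the solution of \cite{dmt2} and relate it to the open attractor.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cosmological attractors in string theory}

The models contain D8 branes and O8 planes at the two fixed points $i=0,1$ of $S^1/\mathbb{Z}_2$, with total tensions $T_i$ and RR charges $q_0=-q_1$. Their effective action is \cite{dmt2,dmt1}
\begin{align}
I={}&\frac1{2\kappa^2}\int d^{10}x\sqrt{-G}\,\Big[e^{-2\Phi}\big(R+4(\partial\Phi)^2\big)-\frac{F_{10}^2}{2\cdot10!}\Big]\nonumber\\
&-\sum_i\int\big(T_i\sqrt{-\gamma}\,e^{-\Phi}d^9x+q_iA_9\big)\ . \label{action}
\end{align}
We use units with $\kappa^2=2$ and set $q=|q_0|$. Eliminating $A_9$ replaces the last term in the square bracket by $-2q^2$. The only condition we impose on the sources is
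\be
T\equiv T_0+T_1>0\ . \label{Tpos}
\ee

We take the string frame metric to be
\be
ds^2=\Lambda\,g_{ab}\,dx^adx^b+a^2d\Sigma_k^2+R_c^2\,d\theta^md\theta^m\ . \label{ansatz}
\ee
Here $d\Sigma_k^2$ is a three-space of curvature $k=0$ or $-1$, and the $\theta^m$ span a five-torus of unit volume. All functions depend on the two coordinates $x^a$, which describe time and the interval. We trade $a,R_c,\Phi$ for three fields $\rho,\psi,\chi$, and choose the Weyl factor $\Lambda$, according to
\begin{align}
a&=\rho^{-1/2}e^{5\psi/8+\chi/4}\ ,& R_c&=\rho^{-1/2}e^{3\psi/8-\chi/4}\ ,\nonumber\\
e^\Phi&=\rho^{-5/2}e^{15\psi/8-\chi/4}\ ,&\Lambda&=\rho\,e^{-15\psi/4+\chi/2}\ . \label{fields}
\end{align}
Then $\rho=e^{-2\Phi}a^3R_c^5$, and the four-dimensional gauge coupling on either boundary is
\be
g_{YM}^{-2}\propto e^{-\Phi}R_c^5=e^{-\chi}\ . \label{gym}
\ee

In terms of the metric $\Lambda g_{ab}$, the bracket in (\ref{action}) reduces to
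\[
\rho\Big[R+(\partial\ln\rho)^2-3(\partial\ln a)^2-5(\partial\ln R_c)^2+\frac{6k}{a^2}\Big]-2q^2a^3R_c^5\ .
\]
Let $\varphi=(\psi,\chi)$, with the norm $|\varphi|^2=\frac{15}8\psi^2+\frac12\chi^2$. Substituting (\ref{fields}), the action on the interval becomes, up to the Gibbons-Hawking term,
\begin{gather}
I_2=\frac12\int d^2x\sqrt{-g}\,\big[\rho R-\rho|\partial\varphi|^2-2U\big]-\sum_iT_i\int\frac{ds}\rho\ , \label{I2}\\
U=q^2\rho^{-3}-3k\rho^3e^{-5\psi}\ .\nonumber
\end{gather}
With $e_\psi=(1,0)$ and $\partial_n$ the outward normal derivative, the field equations and boundary conditions are
\begin{gather}
\nabla_a\nabla_b\rho=-Ug_{ab}-\rho\big(\partial_a\varphi\cdot\partial_b\varphi-\tfrac12g_{ab}|\partial\varphi|^2\big)\ , \label{E1}\\
\nabla^a(\rho\nabla_a\varphi)=8k\rho^3e^{-5\psi}e_\psi\ , \label{E2}\\
\partial_n\rho=T_i/\rho\ ,\qquad\partial_n\varphi=0\ . \label{BC}
\end{gather}
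The equations obtained by varying $\rho$, in the bulk and on the boundaries, follow from these by diffeomorphism invariance wherever $\rho$ is not stationary.

Notice that $\chi$ is sourced neither by the tensions, nor by the flux, nor by the curvature. If it is initially uniform and at rest, the gauge couplings are exactly constant whatever the other fields do. The compensation found in \cite{dmt2} is thus a property of the action. We do not assume that $\chi$ is constant in what follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Evolution along light rays}

We consider data for which $w^2\equiv-(\nabla\rho)^2>0$ and $\rho$ increases towards the future. We use $r=\ln\rho$ as time and denote $d/dr$ by a prime. On each slice we choose $y\in[0,1]$ such that $dy$ is proportional to $w$ times the proper length. Then
\be
g_{ab}\,dx^adx^b=\frac{\rho^2}{w^2}\Big[-dr^2+\big(h(r)\,dy+S(r,y)\,dr\big)^2\Big]\ . \label{gauge}
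\ee
The function $h$ is the light crossing time of the interval in units of the expansion time. The derivatives along light rays are
\be
d_\pm=\partial_r+\frac{\pm1-S}{h}\,\partial_y\ ,
\ee
and conversely
\be
\partial_y=\tfrac h2(d_+-d_-)\ ,\qquad\partial_r=\tfrac12(1+S)d_++\tfrac12(1-S)d_-\ . \label{inv}
\ee
We also define
\be
f_\pm=d_\pm\varphi\ ,\quad K=-\frac{k\rho^4e^{-5\psi}}{w^2}\ ,\quad
\nu=\frac{2\rho U}{w^2}=6K+\frac{2q^2}{\rho^2w^2}\ ,\quad\sigma=1+\frac{h'}h\ .
\ee
Equations (\ref{E1}) and (\ref{E2}) are equivalent to
\begin{align}
d_\mp f_\pm&=\tfrac12(f_\pm-f_\mp)-\nu f_\pm+8Ke_\psi\ , \label{ray1}\\
d_\pm\ln w&=\tfrac12\big(\nu-|f_\pm|^2\big)\ , \label{ray2}\\
\partial_yS&=h(\sigma-\nu)\ . \label{ray3}
\end{align}
Indeed, (\ref{ray2}) is the contraction of (\ref{E1}) with $\nabla^b\rho$, and (\ref{ray3}) is its trace $\Box\rho=-2U$. In null coordinates one has $d_\pm=\rho\,\partial_\pm/\partial_\pm\rho$, and the trace reads $d_\mp\ln\partial_\pm\rho=\nu$. Using this in (\ref{E2}) gives (\ref{ray1}).

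The boundary conditions (\ref{BC}) become
\be
S|_{y=0}=-\tanh\eta_0\ ,\qquad S|_{y=1}=\tanh\eta_1\ ,\qquad\sinh\eta_i=\frac{T_i}{\rho w}\Big|_{y=i}\ , \label{bc1}
\ee
\be
p_+=p_-\quad\hbox{at }y=0,1\ ,\qquad\hbox{where}\quad p_\pm=(1\pm S)f_\pm\ . \label{bc2}
\ee
Writing $\av{\cdot}=\int_0^1dy$, equations (\ref{ray3}) and (\ref{bc1}) fix
\be
\sigma=\av\nu+\frac{\tanh\eta_0+\tanh\eta_1}h\ ,\qquad S=-\tanh\eta_0+h\int_0^y(\sigma-\nu)\,dy\ . \label{sigma}
\ee

The free data at a time $r_0$ are $h$, the value of $w$ at one point, a $C^1$ profile $\varphi(y)$ and a continuous profile $f_++f_-$, subject to (\ref{bc2}). The rest follows from (\ref{inv}), (\ref{ray2}) and (\ref{sigma}). In conformal coordinates the problem is a semilinear wave system on a strip. The usual integration along characteristics therefore gives local existence, uniqueness and continuous dependence on the data. The solution continues as long as $\varphi$, $f_\pm$, $\ln w$ and $\ln h$ stay finite.

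%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Averaging over the interval}

The curvature, the tadpole and the velocity of the zero modes are measured by
\be
\bar K=e^{\av{\ln K}}\ ,\qquad D=\frac T{\rho h}\,e^{-\av{\ln w}}\ ,\qquad F=\tfrac12\av{f_++f_-}\ ,
\ee
with $\bar K=0$ for $k=0$. For the waves we use, assuming $|S|<1$,
\be
\zeta_\pm=p_\pm-F+\tfrac12\big(\varphi-\av\varphi\big)\ ,\qquad
W=\frac12\Big\langle\frac{|\zeta_+|^2}{1+S}+\frac{|\zeta_-|^2}{1-S}\Big\rangle\ . \label{zeta}
\ee
By (\ref{bc2}), $\zeta_+=\zeta_-$ on the boundaries.

Let $\|f\|$ be the maximum of $|f_\pm|$ on a slice. We write $O(h)$ for any quantity bounded by $h$ times a fixed power of $2+\bar K+D+\|f\|$. The estimates below hold whenever $h$ times a sufficiently high such power is less than one. The powers depend only on $T_i/T$ and $q/T$.

By (\ref{inv}) and (\ref{ray2}), $\partial_y\varphi$ and $\partial_y\ln w$ are $O(h)$. It follows that $K=\bar K(1+O(h))$ and $T/\rho w=hD(1+O(h))$. Then (\ref{sigma}) gives
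\be
\sigma=6\bar K+D+O(h)\ ,\qquad S=O(h)\ ,\qquad\partial_rS=O(h)\ . \label{small}
\ee
For the last estimate we differentiate (\ref{sigma}). By (\ref{inv}) and (\ref{ray2}), the $r$ derivatives of $\psi$, $\ln w$ and $\ln h$ are bounded by powers of $2+\bar K+D+\|f\|$, and no derivative of $f_\pm$ appears.

Next, we write (\ref{ray1}) with $\partial_r=d_\mp\pm h^{-1}(1\pm S)\partial_y$, add the two equations and use (\ref{ray3}):
\[
\partial_r(f_++f_-)=-\sigma(f_++f_-)+16Ke_\psi+h^{-1}\partial_y(p_+-p_-)\ .
\]
The last term integrates to zero by (\ref{bc2}), which leaves the exact equation
\be
F'=-\sigma F+8\av K e_\psi\ . \label{Fexact}
\ee
The same two equations (\ref{ray1}) and (\ref{ray3}) give
\[
d_\mp p_\pm=-\sigma p_\pm+(1\pm S)\big[\tfrac12(f_\pm-f_\mp)+8Ke_\psi\big]\pm f_\pm\partial_rS\ .
\]
The term $-\frac12f_\mp$ couples the two directions of propagation. It is cancelled by the derivative of $\frac12\varphi$ in (\ref{zeta}). Since $\av\varphi'=\frac12\av{p_++p_-}$, we obtain
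\be
d_\mp\zeta_\pm=\big(\tfrac12-\sigma\big)\zeta_\pm+O(h)\big(\bar K+\|f\|\big)\ . \label{transport}
\ee
For the $\chi$ component the remainder is $O(h)\|f^\chi\|$. Because $\zeta$ is continuous at reflections, (\ref{transport}) can be integrated along a ray through any number of bounces, whatever the signs of the tensions.

In $W'$, the $y$ derivatives combine into $\partial_y(|\zeta_+|^2-|\zeta_-|^2)/2h$, which again integrates to zero. Moreover, $\frac12\av{|f_+|^2+|f_-|^2}=|F|^2+W+O(h)$. Averaging (\ref{ray2}), we therefore arrive at
\begin{align}
(\ln\bar K)'&=4-5F_\psi-6\bar K+|F|^2+W+O(h)\ ,\nonumber\\
(\ln D)'&=-9\bar K-D+\tfrac12|F|^2+\tfrac12W+O(h)\ ,\nonumber\\
F'&=-(6\bar K+D)F+8\bar Ke_\psi+O(h)\ ,\nonumber\\
W'&=(1-12\bar K-2D)W+O(h)\ . \label{slow}
\end{align}
The first equation is absent for $k=0$. We have not linearised in the amplitude of the waves.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
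\subsection{The two attractors}

Without its remainders, the system (\ref{slow}) has the fixed points
\be
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|cc}
&\bar K_*&D_*&F_*&W_*&\sigma_*&\ell_*\\\hline
k=-1&6/49&6/49&(8/7,\,0)&0&6/7&48/49\\
k=0&0&1/2&(0,\,0)&1&1/2&2
\end{array} \label{fixed}
\ee
Here $\sigma_*=6\bar K_*+D_*$, and $\ell_*$ is the value at the fixed point of
\be
\ell=\tfrac12|F-F_*|^2+\tfrac12W+3\bar K+D+\tfrac12\ell_*\ .
\ee
In the spirit of the monotone functions of homogeneous cosmology \cite{hu}, we define
\be
Z=\frac\ell Q\ ,\qquad Q=\begin{cases}\bar K^{3/8}D^{1/8}&(k=-1)\ ,\\(DW)^{1/4}&(k=0)\ .\end{cases}
\ee
For $k=0$ we assume that $W>0$ initially. Our main result is the following.

\medskip
{\it There is a number $\beta$, depending only on $T_i/T$ and $q/T$, such that all initial data with
\be
h<Y^{-\beta}\ ,\qquad Y\equiv\big(2+Z+\|f\|\big)\big|_{r=r_0}\ , \label{hyp}
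\ee
give a solution for all $r\ge r_0$. On this solution $\|f\|$ is bounded, $h$ decays exponentially in $r$, and $(\bar K,D,F,W)$ tends exponentially to the fixed point {\rm(\ref{fixed})}. There is a constant $\chi_\infty$ such that, uniformly on the interval,}
\be
|\chi-\chi_\infty|\le{\rm const}\cdot\rho^{-1/2}\ . \label{chirate}
\ee

The condition (\ref{hyp}) is open. It allows any initial $\bar K,D,F,W$ with $Q>0$, once $h$ is small enough. We do not try to optimise $\beta$.

To prove the statement, we first substitute (\ref{slow}) into the definitions of $\ell$ and $Q$. For both values of $k$,
\be
\ell'=-\sigma\ell+2\sigma_*(3\bar K+D)+\tfrac12W+O(h)\ ,\qquad
(\ln Q)'=\frac{\sigma_*}{\ell_*}\,\ell-\sigma+O(h)\ . \label{lQ}
\ee
From here to the end of the proof, $O(h)$ means $h$ times a fixed power of $2+Z+\|f\|$. This includes the previous meaning and allows for the division by $W$ when $k=0$. Indeed, $Q\le\sqrt\ell$ and $\ell\ge\ell_*/2$ imply $\ell\le Z^2$ and $Q\ge\ell_*/2Z$. Hence all the variables, and the inverses of those which enter $Q$, are bounded by powers of $2+Z$. Eliminating $3\bar K+D$ in favour of $\ell$ in (\ref{lQ}), we find
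\be
(\ln Z)'=-\frac1\ell\Big[\frac{\sigma_*}{\ell_*}(\ell-\ell_*)^2+\sigma_*|F-F_*|^2+\big(\sigma_*-\tfrac12\big)W\Big]+O(h)\ . \label{mono}
\ee
Each term in the bracket is non-negative.

We now show that the remainders stay small. Let $h_0=h(r_0)$ and suppose that, on some interval starting at $r_0$,
\be
Z\le2Y\ ,\qquad\|f\|\le Y^m\ ,\qquad h\le h_0Y^me^{-(r-r_0)/8}\ , \label{boot}
\ee
where $m$ is fixed below. For any $m$ we can choose $\beta$ so large that all remainders, and their integrals over $r$, are less than $1/10$. In what follows $C$ denotes constants independent of $m$ and of the data.

Integrating (\ref{mono}) gives
\be
Z\le e^{1/10}\,Y\ ,\qquad\int\frac{(\ell-\ell_*)^2}\ell\,dr\le C\ln Y\ . \label{Zb}
\ee
We insert the inequality $|\ell-\ell_*|\le\frac1{100}+C(\ell-\ell_*)^2/\ell$ into the second of equations (\ref{lQ}) and use $|\ln Q|\le C\ln Y$. For $r_0\le s\le r$ this yields
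\be
\Big|\int_s^r(\sigma-\sigma_*)\,dr\Big|\le\frac{r-s}{100}+C\ln Y\ . \label{sigb}
\ee
Since $(\ln h)'=\sigma-1$ and $1-\sigma_*\ge1/7$, it follows that $h\le h_0Y^Ce^{-(r-r_0)/8}$.

The amplification factor $\exp\int_s^r(\frac12-\sigma)$ in (\ref{transport}) is also at most $Y^C$. For $k=-1$ this follows from (\ref{sigb}). For $k=0$, the last of equations (\ref{slow}) shows that it equals $(W(r)/W(s))^{1/2}$ up to a bounded factor, and $W^{\pm1}\le Y^C$ by (\ref{Zb}). Integrating (\ref{transport}) along reflected rays gives $\|\zeta\|\le Y^C$. Since $|F|\le CZ$, we get $\|f\|\le Y^C$. If $m$ exceeds these constants $C$, all three bounds (\ref{boot}) are strictly improved. By continuity they hold for all $r\ge r_0$, and the solution is global.

The trajectory $(\bar K,D,F,W)$ thus stays in a compact set with $Q>0$, and the remainders in (\ref{slow}) decay exponentially. By (\ref{mono}), $Z$ has a limit. The limit points of the trajectory therefore form an invariant set of the system without remainders, on which $Z$ is constant. On this set the bracket in (\ref{mono}) vanishes. Hence $\ell=\ell_*$, $F=F_*$ and, for $k=-1$, $W=0$. Then $Q$ is constant as well, and (\ref{lQ}) gives $6\bar K+D=\sigma_*$. These conditions single out the point (\ref{fixed}).

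To obtain the rate we linearise. For $k=-1$, the variables $F_\chi$ and $W$ give the eigenvalues $-6/7$ and $-5/7$. The variables $(\ln\bar K,\ln D,F_\psi)$ give the matrix
\be
\begin{pmatrix}-36/49&0&-5/7\\-54/49&-6/49&15/7\\48/343&-48/343&-6/7\end{pmatrix}\ ,
\ee
with eigenvalues $-6/7$ and $(-3\pm i\sqrt{15})/7$. For $k=0$ the eigenvalues are $-1/2$ (twice) and $(-1\pm i\sqrt7)/4$. All real parts are negative, so the convergence is exponential.

It remains to prove (\ref{chirate}). We have $\exp\int\sigma\propto\rho h$, so (\ref{Fexact}) gives $F_\chi\propto1/\rho h$, which is of order $\rho^{-\sigma_*}$. The $\chi$ component of (\ref{transport}) has no source, and $h$ is integrable. Gronwall's inequality then gives $\|f^\chi\|\le{\rm const}\cdot\rho^{-1/2}/h$. Both $\chi-\av\chi$ and $\av\chi'-F_\chi$ are $O(h)\|f^\chi\|$. Since $\sigma_*\ge1/2$, (\ref{chirate}) follows, and the proof is complete.

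%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{String examples}

We take the two models of \cite{dmt2}. Both have $N$ D8 branes on an ordinary O8 plane at $y=0$, so that $T_0=q_0=(N-16)T_8$, where $T_8$ is the unit of tension.

The first is the tachyon-free $SO(N)\times USp(32-N)$ Scherk-Schwarz orientifold of \cite{dmt1}. It has
\be
T_1=(48-N)T_8\ ,\qquad T=32\,T_8\ .
\ee
The second has $N$ antibranes on an O8 plane of positive tension and charge at $y=1$, and
\be
T_1=(N+16)T_8\ ,\qquad T=2N\,T_8\ .
\ee
The condition (\ref{Tpos}) holds for all $0\le N\le32$ in the first model and for all $N>0$ in the second. The solution used in \cite{dmt2} requires $N<16$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hierarchies on the attractors}

In this section $A\sim B$ means that $A/B$ tends to a positive constant, and $A\simeq B$ that it tends to one. The limits are uniform on the interval, so both boundaries see the same cosmology. Since the convergence to (\ref{fixed}) is exponential, we can integrate $(\ln h)'=\sigma-1$ and $\av\psi'=F_\psi+O(h)$. Using also the definition of $D$, we get
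\be
h\sim\rho^{\sigma_*-1}\ ,\qquad w\sim\rho^{-\sigma_*}\ ,\qquad e^\psi\sim\rho^{F_{*\psi}}\ . \label{asym}
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{String frame}

The string frame lapse is $L=\sqrt\Lambda\,\rho/w$. By (\ref{fields}) and (\ref{asym}), $L\sim\rho^{3/14}$ for $k=-1$ and $L\sim\rho^2$ for $k=0$. The proper time on a boundary, $d\tau=L\sqrt{1-S^2}\,dr$, is therefore unbounded, with
\be
L\simeq\tfrac3{14}\,\tau\quad(k=-1)\ ,\qquad L\simeq2\tau\quad(k=0)\ . \label{lapse}
\ee
The length of the interval, the reduced Planck mass and the total tension of the wrapped sources are
\be
R_X\simeq hL\ ,\qquad M_P^2\simeq e^{-2\Phi}R_c^5R_X\ ,\qquad V=Te^{-\chi_\infty}\ .
\ee
Up to a numerical factor, $V=M_s^4/g_{YM}^2$, where $M_s$ is the string scale. The powers of $\tau$ which follow from (\ref{fields}) and (\ref{asym}) are listed below, together with those of the earlier solution.\footnote{The Planck mass is referred here to the metric induced on the brane. The law $M_P^2\sim\tau^{8/5}$ of \cite{dmt2} refers to the flat coordinate metric, and becomes $\tau^2$ after division by $a^2$.}
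\be
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
&a&R_X&R_c&e^\Phi&M_P&g_{YM}\\\hline
k=-1&1&1/3&-1/3&-5/3&1&0\\
k=0&-1/4&3/4&-1/4&-5/4&1&0\\
\hbox{Ref. \cite{dmt2}}&-1/5&1&-1/5&-1&1&0
\end{array} \label{table}
\ee

Some of the coefficients are universal too. From (\ref{fields}) one finds $K=|k|L^2/a^2$ and $D\simeq VL^2/M_P^2$. Then (\ref{fixed}) and (\ref{lapse}) give
\begin{align}
k=-1:&\qquad M_P^2\simeq\tfrac38\,V\tau^2\ ,\qquad a^2\simeq\tfrac38\,\tau^2\ , \label{law}\\
k=0:&\qquad M_P^2\simeq8\,V\tau^2\ .
\end{align}
A linear growth of $M_P$ is familiar from scalar-tensor theories with a constant vacuum energy \cite{la}. Here its rate depends on the initial data only through the final gauge coupling. By (\ref{chirate}), this coupling reaches its limit with a relative error at most of order $\tau^{-7/3}$ for $k=-1$, and $\tau^{-1/4}$ for $k=0$. The tree-level Yukawa couplings descend from the gauge interactions of the branes and behave in the same way.

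In the open universe the ten-dimensional lengths separate into three groups,
\be
\frac a{R_X}\sim\frac{R_X}{R_c}\sim\Big(\frac{M_P}{M_s}\Big)^{2/3}\ . \label{ratios}
\ee
These ratios are invariant under ten-dimensional Weyl rescalings. In the last line of (\ref{table}), by contrast, $a/R_c$ is constant and $a/R_X$ tends to zero. Notice also that $R_X/\tau\to0$ on both attractors, so that the Kaluza-Klein scale of the interval separates from the Hubble scale.

As in \cite{dmt2}, the shrinking torus leads to two regimes.

i) While $R_c$ exceeds the string length, the string coupling decreases and the weakness of gravity is of the type proposed in \cite{ap}.

ii) Afterwards one should T-dualise the torus. The sources become D3 branes and O3 planes smeared over a torus of radius $1/R_c$, the action (\ref{I2}) is unchanged, and $e^\chi$ is the dual string coupling. This gives the large extra dimensions of \cite{add}. For $k=-1$ all six transverse radii grow like $\tau^{1/3}$, much more slowly than $a$. For $k=0$ the interval outgrows the other five by a factor $\tau^{1/2}$.

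As an illustration, take $k=-1$, $V^{1/4}=10^7$ GeV and $M_P=2.4\times10^{18}$ GeV. Equation (\ref{law}) gives $\tau\approx3\times10^{-20}$ s and $aV^{1/4}\approx2\times10^{11}$. Over eleven decades of growth of $a$ and $M_P$, the internal radii change by less than four.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Einstein frame}

To compare with \cite{dmt2} we pass to the five-dimensional Einstein frame. This multiplies lengths by $(e^{-2\Phi}R_c^5)^{1/3}\sim R_c^{-5/3}$. The torus is measured by $R_{E,c}=e^{-\Phi/4}R_c$. The proper time is $\tau_E\sim\tau^{14/9}$ for $k=-1$ and $\tau_E\sim\tau^{17/12}$ for $k=0$, and
\begin{align}
k=-1:&\qquad a_E\sim\tau_E\ ,&R_{E,X}&\sim\tau_E^{4/7}\ ,&R_{E,c}&\sim\tau_E^{3/56}\ ,\nonumber\\
k=0:&\qquad a_E\sim\tau_E^{2/17}\ ,&R_{E,X}&\sim\tau_E^{14/17}\ ,&R_{E,c}&\sim\tau_E^{3/68}\ .
\end{align}
The corresponding exponents in \cite{dmt2} are $1/10$, $1$ and $3/80$. The flat attractor is thus a close counterpart of that solution, stable within the class (\ref{ansatz}) with $k=0$. The open attractor keeps the very slow evolution of the torus and makes the three observed dimensions the fastest growing ones.

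In the four-dimensional Einstein frame, $a_4=M_Pa$ and $dt_4=M_Pd\tau$. For $k=0$ we find $a_4\sim t_4^{3/8}$. For $k=-1$, (\ref{law}) gives $a_4\simeq\sqrt{3/2}\;t_4$. This provides a check. The known open scaling solution of a potential $e^{-\lambda\phi}$ is $a_4=\lambda t_4/\sqrt{\lambda^2-2}$ \cite{halliwell,open}, and a D3 tension smeared over six dimensions has $\lambda^2=6$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fate of the constant velocity solution}

We now specialise to $T_0=-q<0$ and $T_1>q$, which is the case $N<16$ of our examples. The stability analysis of \cite{dmt2} concerns probe branes in a fixed geometry. Related scaling solutions were argued to be stable in \cite{mc}, but under assumptions which exclude a BPS boundary. To perturb the geometry itself, we take $k=0$, $\varphi=0$ and
\be
g_{ab}\,dx^adx^b=-\frac{dt^2}{\rho^2}+dz^2\ ,\qquad\rho^2=\rho_0^2+2\epsilon t+2qz\ . \label{family}
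\ee
This solves (\ref{E1}) for every $\epsilon$. It is the time dependent domain wall of \cite{glp}. The boundary $z=0$ satisfies (\ref{BC}). Following \cite{cr}, we let the second boundary move with a rapidity $\xi$, and (\ref{BC}) becomes
\be
q\cosh\xi+\epsilon\rho\sinh\xi=T_1\ ,\qquad\frac{dz}{dt}=\frac{\tanh\xi}\rho\ . \label{wall}
\ee
There is a unique positive root $\xi$ whenever $\epsilon\rho>-q$. For $\epsilon=0$ the rapidity is constant. Setting $dX=\rho\,dz$ gives $\rho^3=\rho_0^3+3qX$, which is the solution of \cite{dmt2}. An arbitrarily small $\epsilon$ changes its future completely.

i) $\epsilon<0$. The string coupling $e^\Phi=\rho^{-5/2}$ diverges at $z=0$ when $t=\rho_0^2/2|\epsilon|$, after a finite proper time. On the moving boundary $d\rho^3/dt\le3q$, so $|\epsilon|\rho$ is at most of order $|\epsilon|^{2/3}$ up to that time. For small $|\epsilon|$, equation (\ref{wall}) can therefore be solved until the singularity forms.

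ii) $\epsilon>0$. Now $w^2=\epsilon^2-q^2/\rho^2$ eventually becomes positive everywhere, and the variables of Section 2 apply. Equation (\ref{sigma}) reads $(\rho h)'=\nu\rho h+\rho\sum_i\tanh\eta_i$. Here $\nu$ is of order $\rho^{-2}$ and the last term tends to $T/\epsilon$. Hence
\be
h\simeq\frac T\epsilon\,re^{-r}\ ,\qquad D\simeq\frac1r\ .
\ee

In case ii), any sufficiently small negative curvature brings the solution to the open attractor. To see this, fix a small $\delta$ and a time $r_1$ at which $h$ and $D=D_1$ are less than $\delta$. At that time we replace the flat three-space by a hyperbolic one of very large radius, keeping $h$, $D$ and $f_\pm=0$. These are admissible data, with $\bar K=K_1\ll\delta$. We claim that, as long as $\bar K\le\delta$,
\be
\|f\|\le10\bar K\ ,\qquad D\le2\delta\ ,\qquad h\le\delta\,e^{-(r-r_1)/2}\ . \label{boot2}
\ee
Indeed, these bounds imply $|\sigma|\le C\delta$ and $3\le(\ln\bar K)'\le5$. Equations (\ref{Fexact}) and (\ref{transport}) then give $|F|\le4\bar K$ and $\|\zeta\|\le C\delta\bar K$. The second of equations (\ref{slow}) takes the form $(1/D)'=1+u/D$ with $\int|u|\,dr\le C\delta$. Thus $1/D$ equals $1/D_1+r-r_1$ up to a factor between $e^{-C\delta}$ and $e^{C\delta}$. For small $\delta$ all the bounds (\ref{boot2}) are improved, which proves the claim.

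The variable $\bar K$ reaches $\delta$ after a time $\Delta r\ge\frac15\ln(\delta/K_1)$. At that moment
\be
2+Z+\|f\|\le C\delta^{-3/8}(1/D_1+\Delta r)^{1/8}\ ,\qquad h\le\delta\,e^{-\Delta r/2}\ .
\ee
For small $K_1$ the condition (\ref{hyp}) is satisfied, and the solution tends to (\ref{law}). If we let $K_1\to0$ and then $\epsilon\to0$, continuous dependence on the data shows that these solutions approach that of \cite{dmt2} on any compact range of times. The constant velocity solution is therefore a limit both of solutions which run into strong coupling and of solutions which generate the hierarchies (\ref{ratios}).

We close with the limits of the analysis. It concerns the classical action (\ref{action}), with the branes kept at the fixed points and with fields of the form (\ref{ansatz}). We have not treated perturbations which depend on the other eight coordinates, nor loop corrections to the tensions, which would give $\chi$ a potential. The number of curved dimensions is an input. Matter on the branes is not included either. We expect it to be harmless on the open attractor, where it is diluted relative to $V$, and to become important in the flat case, where $a$ decreases. Finally, $M_P$ keeps growing until some other effect removes the tadpole or stabilises the moduli. Equation (\ref{law}) gives the hierarchy accumulated up to that time.

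%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
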